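# Ordering Nonequilibrium Work Distributions by Switching Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jarzynski equality identifies one average of the work that does not depend on the switching time. For Langevin evolution in configuration space, it is extended here to an exact identity for the dependence of general averages on that time. In cooperative systems the identity implies that slower switching narrows the distribution of $e^{-\beta W}$ in the convex order, arbitrarily far from equilibrium. In other systems a slower ramp can dissipate more, by any factor. For general thermostatted dynamics, the broadest possible work distribution is computed from equilibrium force statistics, and the resulting bound is shown to be the only constraint that those statistics impose.

---

This paper asks how the whole distribution of work changes when a switching process is carried out faster or more slowly, and how broad that distribution can become.

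Let me first recall the setting [1,2]. A system with Hamiltonian $H_\lambda(z)$ is prepared in equilibrium at $\lambda=0$. The parameter is then raised to $\lambda=1$ in a time $\tau$. I measure energies in units of $k_BT$, and write $\pi_\lambda$ for the canonical distribution, $Z_\lambda=e^{-F(\lambda)}$ for the partition function, and $\Delta F=F(1)-F(0)$. I call $U_\lambda=\partial_\lambda H_\lambda$ the *force*. If $z_\lambda$ is the microstate when the parameter passes the value $\lambda$, the work done up to that point is

$$
W_\lambda=\int_0^\lambda U_\mu(z_\mu)\,d\mu,\qquad W\equiv W_1 . \tag{1}
$$

With an overbar for the average over realizations, Jarzynski's equality reads

$$
\overline{Y}=1,\qquad Y\equiv e^{\Delta F-W}. \tag{2}
$$

In Ref. [1] Jarzynski derives Eq. (2) for overdamped Langevin evolution. He also states the expectation that faster switching generically gives a broader work distribution. Eq. (2) cannot decide this, since it concerns an average that does not depend on $\tau$.

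To make "broader" precise, I write $Y\preceq Y'$ when

$$
\overline{f(Y)}\le\overline{f(Y')}\quad\text{for every convex } f \text{ on } (0,\infty). \tag{3}
$$

This is the *convex order*. For positive variables with equal finite means it is enough to test $f(y)=(y-c)_+$ for all $c>0$. By Strassen's theorem [3], $Y\preceq Y'$ holds exactly when the two variables can be coupled so that $Y$ is the conditional average of $Y'$ given $Y$.

Eq. (3) orders the mean dissipated work ($f=-\ln y$) and the variance of $e^{-W}$ ($f=y^2$). It also orders the bias of the estimate $-\ln(N^{-1}\sum_i e^{-W_i})$ of $\Delta F$, for every sample size $N$. To see this, apply Strassen's coupling to each realization and use Jensen's inequality.

I will establish three results. The first two concern the model of Ref. [1], in any number $d$ of dimensions:

$$
\dot x=-\nabla V_\lambda(x)+\sqrt2\,\xi(t). \tag{4}
$$

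Here $\xi$ is unit white noise, and the potential $V_\lambda$ plays the role of $H_\lambda$. A *schedule* is a continuous function $m(\lambda)=dt/d\lambda\ge0$, so that $\tau=\int_0^1m\,d\lambda$. The case $m=0$ is the sudden switch. I call $V$ *regular* if it is smooth on $[0,1]\times\mathbb R^d$, if $V_\lambda\ge c|x|^2-C$ with $c>0$, and if the Hessian $\nabla^2V_\lambda$, the gradient $\nabla U_\lambda$ and all their $x$-derivatives are bounded.

Along each trajectory define two vectors and a number:

$$
\begin{aligned}
\frac{da}{d\lambda}&=\nabla U_\lambda-m\,(\nabla^2V_\lambda)\,a, & a_0&=0,\\
-\frac{db}{d\lambda}&=\nabla U_\lambda-m\,(\nabla^2V_\lambda)\,b, & b_1&=0,
\end{aligned}
\qquad K=\int_0^1 m\;a_\lambda\cdot b_\lambda\,d\lambda . \tag{5}
$$

The vector $b_\lambda$ measures how the work still to be done responds to a small displacement of the system. The vector $a_\lambda$ measures the same thing for the work already done, with the trajectory run backwards.

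**The first result** is an identity. Let $V$ be regular, and vary $\tau>0$ at fixed shape $m/\tau$. Let $g$ be any $C^2$ function such that $g$, $g'$ and $g''$ grow at most exponentially. Then

$$
\tau\frac{d}{d\tau}\,\overline{g(W)}=-\,\overline{\big[g''(W)+g'(W)\big]\,K}\,. \tag{6}
$$

For $g=e^{-W}$ the bracket vanishes, which is the $\tau$-independence expressed by Eq. (2). If $\kappa(W,\tau)$ is the average of $K$ at given $W$, Eq. (6) is the weak form of an equation for the work distribution $\rho$:

$$
\frac{\partial\rho}{\partial\ln(1/\tau)}=\big(\partial_W^2-\partial_W\big)(\kappa\rho). \tag{7}
$$

This has the form of a Fokker-Planck equation, with the logarithm of the switching speed as its time.

**The second result** concerns *cooperative* systems, by which I mean that for all $x$ and $\lambda$,

$$
\partial_i\partial_jV_\lambda\le0\quad(i\ne j),\qquad \partial_iU_\lambda\ge0\quad(\text{all } i). \tag{8}
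$$

The opposite sign of $\nabla U_\lambda$ serves equally well, by the reflection $x\to-x$. Examples include a particle pulled by a spring or a growing tilt through any one-dimensional landscape. They also include chains and lattices with convex bonds and arbitrary on-site potentials, pulled at one bead or driven by a ramped field. For a regular cooperative system and any two schedules,

$$
m_1(\lambda)\ge m_0(\lambda)\ \text{ for all }\lambda
\quad\Longrightarrow\quad Y_{m_1}\preceq Y_{m_0}. \tag{9}
$$

Thus spending more time *anywhere* along the path can only lower the dissipation, the variance of $e^{-W}$ and the bias at every $N$. I will also prove Eq. (9) without regularity, under a non-explosion condition, and for Ising ferromagnets.

**The third result** needs neither cooperativity nor the Langevin model. Let $H_\lambda(z)$ be absolutely continuous in $\lambda$, let $F$ be continuous, and suppose that $\langle e^{\epsilon|U_\lambda|}\rangle_\lambda$ is bounded in $\lambda$ for some $\epsilon>0$. Here $\langle\cdot\rangle_\lambda$ is the average over $\pi_\lambda$. Then $F'(\lambda)=\langle U_\lambda\rangle_\lambda$. Call a process *admissible* if, for every $\lambda$ and every bounded $\varphi$,

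$$
\overline{Y_\lambda\,\varphi(z_\lambda)}=\langle\varphi\rangle_\lambda,\qquad
Y_\lambda\equiv e^{F(\lambda)-F(0)-W_\lambda}. \tag{10}
$$

This is the standard weighted form of Eq. (2) [4,5]. It holds for Hamiltonian evolution and for Markov evolution that preserves $\pi_\lambda$ at fixed $\lambda$, with any schedule.

Let $q_\lambda(p)$, $0<p<1$, be the right-continuous quantile function of $U_\lambda$ in equilibrium. Define $\Phi_\lambda(u)$, for $0<u<1$, by

$$
\partial_\lambda\Phi_\lambda=I_\lambda(\Phi_\lambda),\qquad \Phi_0(u)=u,\qquad
I_\lambda(\alpha)\equiv\int_0^\alpha\big[F'(\lambda)-q_\lambda(p)\big]\,dp , \tag{11}
$$

and set

$$
W^*_\lambda(u)=\int_0^\lambda q_\mu\big(\Phi_\mu(u)\big)\,d\mu,\qquad Y^*=e^{\Delta F-W_1^*(u)}, \tag{12}
$$

with $u$ uniform on $(0,1)$. These quantities involve equilibrium data only. Every admissible process satisfies

$$
Y\preceq Y^*. \tag{13}
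$$

The choices $f(y)=\pm y$ return Eq. (2).

*Eq. (13) is also the only constraint.* Consider all systems with the given equilibrium distributions of $U_\lambda$, and all admissible processes in them. A probability distribution on the real line is a weak limit of their work distributions if and only if it satisfies Eq. (13). Markov processes with detailed balance already suffice.

One case is especially simple. Suppose the force is a nondecreasing function of one fixed coordinate, $U_\lambda=\phi_\lambda(r(z))$. This covers every linear interpolation $H_\lambda=H_0+\lambda(H_1-H_0)$, and the pulling of any coordinate of any molecule by a steadily advancing spring. Then $W_1^*$ is distributed as the work of a sudden switch, so that for all convex $f$,

$$
\overline{f(e^{-W})}\le\big\langle f\big(e^{-(H_1-H_0)}\big)\big\rangle_0 . \tag{14}
$$

In statistical language, annealed importance sampling [6] along the geometric path is never worse than plain importance sampling with the same number of samples, however poorly its transitions mix.

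Two solvable cases provide checks. First drag a harmonic trap, $V_\lambda=(x-\lambda)^2/2$, at a constant rate. The work is Gaussian, with mean $\Sigma=(\tau-1+e^{-\tau})/\tau^2$ and variance $2\Sigma$ [7]. Eq. (5) gives

$$
K=\frac1{\tau^2}\int_0^\tau(1-e^{-t})(1-e^{t-\tau})\,dt=\frac{\tau-2+(\tau+2)e^{-\tau}}{\tau^2}=-\tau\frac{d\Sigma}{d\tau},
$$

as Eq. (6) requires.

Next let the equilibrium force be Gaussian with standard deviation $s_\lambda$, and let $L=\int_0^1s_\lambda\,d\lambda$ be the thermodynamic length. Eq. (11) then shifts the normal quantile of $\Phi_\lambda$ at the rate $s_\lambda$. Hence $W^*_1$ is Gaussian with mean $\Delta F+L^2/2$ and variance $L^2$. An isolated oscillator of unit stiffness attains this bound: displace its trap suddenly by one unit, wait half a period, and return the trap suddenly. Here $L=2$, and $W=2-2x(0)$.

Earlier work on the dependence on $\tau$ is mainly of two kinds. One describes slow or weak driving. It includes the friction metric of Sivak and Crooks [8] and the recent central limit theorem for annealed importance sampling of Patel, Campbell and Bouchard-Côté [9]. The other gives bounds at a given duration: lower bounds on the mean work from optimal transport [10], bounds on apparent violations of the second law [11], and complexity bounds for estimating $\Delta F$ [12]. These results do not order the distributions at two finite speeds. For isolated systems, the adiabatic limit is known to minimize the mean work [13] and the variance of $e^{-W}$ [14] under suitable conditions. Those statements compare a process with one limit, through one average. Majorization and the convex order have been used to characterize conversions between states [15,16], whereas Eq. (13) constrains the work along a prescribed path of Hamiltonians.

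The proofs borrow several ideas. I use Crooks's relation between forward and reversed trajectories [17,18], and the reweighted trajectory ensembles of Feng and Crooks [19]. Eq. (9) is analogous to the censoring inequality of Peres and Winkler [20], which says that extra updates of a monotone system help it mix from an extremal state. The sign argument for Eq. (5) is familiar from correlation inequalities [21]. Eq. (11) is a continuous composition of hypothesis-testing curves, an operation used for group privacy in Ref. [22]. The converse to Eq. (13) rests on the Blackwell-Strassen coupling [3]. To my knowledge, Eqs. (6), (9) and (13), and that converse, are new.

I begin with the proof of Eq. (6), in a form that compares any two schedules. Let $\mathsf E^\lambda$ be the average over the hybrid process that follows $m_1$ on $[0,\lambda]$ and $m_0$ on $(\lambda,1]$, with $a$ and $b$ computed for that hybrid schedule. I will show that

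$$
\mathsf E^1g(W)-\mathsf E^0g(W)=-\int_0^1d\lambda\,(m_1-m_0)\;\mathsf E^\lambda\Big[(g''+g')(W)\;a_\lambda\cdot b_\lambda\Big]. \tag{15}
$$

Fix $\lambda$ and a point $x$, and launch two independent trajectories of Eq. (4) from $x$. In one, the parameter rises from $\lambda$ to $1$ on the schedule $m_0$. In the other, it falls from $\lambda$ to $0$ on the schedule $m_1$. Labelled by the parameter, they join into one path $x_\mu$, $0\le\mu\le1$. Write $\mathsf E_x$ for the average over these paths, and put

$$
W^-(x)=\int_0^\lambda U_\mu(x_\mu)\,d\mu,\qquad W^+(x)=\int_\lambda^1U_\mu(x_\mu)\,d\mu .
$$

Crooks's relation [17,18] states that, on $[0,\lambda]$, the forward process started from $\pi_0$ has density $(Z_\lambda/Z_0)\,e^{W^-}$ relative to the reversed process started from $\pi_\lambda$. With the Markov property it gives, for any integrable functional $\Theta$ of the path,

$$
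\mathsf E^\lambda\,\Theta=\frac1{Z_0}\int dx\,e^{-V_\lambda(x)}\;\mathsf E_x\big[e^{W^-}\Theta\big]. \tag{16}
$$

The noise is additive. At fixed noise, the Jacobian $J_{\mu\lambda}=\partial x_\mu/\partial x$ therefore solves the linearized equation of motion. Regarded as a function of $\lambda$ along a fixed path, it obeys

$$
\partial_\lambda J_{\mu\lambda}=\begin{cases}+\,m_0\,J_{\mu\lambda}\nabla^2V_\lambda, & \mu>\lambda,\\ -\,m_1\,J_{\mu\lambda}\nabla^2V_\lambda, & \mu<\lambda .\end{cases}
$$

The gradients $\nabla W^\pm$ are the integrals of $J_{\mu\lambda}^{T}\nabla U_\mu$ over the two ranges of $\mu$. Comparison with Eq. (5) gives

$$
\nabla W^-=a_\lambda,\qquad \nabla W^+=b_\lambda . \tag{17}
$$

By regularity, both vectors are bounded uniformly over paths.

First take $g(W)=e^{-\eta W}$ with $\eta$ imaginary. The two trajectories are independent, so Eq. (16) factorizes:

$$
\mathsf E^\lambda e^{-\eta W}=\frac1{Z_0}\int dx\,e^{-V_\lambda}\,\psi^-\psi^+,\qquad
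\psi^-=\mathsf E_x\,e^{(1-\eta)W^-},\quad \psi^+=\mathsf E_x\,e^{-\eta W^+}. \tag{18}
$$

With $\mathcal L=\Delta-\nabla V_\lambda\cdot\nabla$, the Feynman-Kac formula gives

$$
\partial_\lambda\psi^-=m_1\mathcal L\psi^-+(1-\eta)U_\lambda\psi^-,\qquad
\partial_\lambda\psi^+=-m_0\mathcal L\psi^++\eta\,U_\lambda\psi^+ . \tag{19}
$$

Regularity also implies that $|W^\pm|$ grows at most linearly in $|x|$ and in the supremum of the integrated noise, and that the second $x$-derivatives of $W^\pm$ are bounded. So $\psi^\pm$ and the derivatives in Eq. (19) are $O(e^{C|x|})$, while $e^{-V_\lambda}$ has Gaussian decay. We may therefore differentiate Eq. (18) under the integral and integrate by parts.

The terms containing $U_\lambda$ cancel, because $-1+(1-\eta)+\eta=0$. What remains is

$$
\frac{d}{d\lambda}\mathsf E^\lambda e^{-\eta W}=-\frac{m_1-m_0}{Z_0}\int dx\,e^{-V_\lambda}\,\nabla\psi^-\cdot\nabla\psi^+ . \tag{20}
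$$

By Eq. (17) and independence,

$$
\nabla\psi^-\cdot\nabla\psi^+=(\eta^2-\eta)\;\mathsf E_x\big[e^{W^-}e^{-\eta W}\,a_\lambda\cdot b_\lambda\big].
$$

Now $(\eta^2-\eta)e^{-\eta W}=g''+g'$. Using Eq. (16) again and integrating over $\lambda$, we obtain Eq. (15) for this $g$.

Fourier superposition extends Eq. (15) to smooth $g$ of compact support. All exponential moments of $W$ are bounded uniformly over the hybrid processes, so cutting off and mollifying extends it to the stated class.

Finally put $m_1=(\tau'/\tau)m_0$, divide Eq. (15) by $(\tau'-\tau)/\tau$, and let $\tau'\to\tau$. Driven by a common noise, the hybrid trajectories converge to those of $m_0$, uniformly in mean square, by Gronwall's inequality. The moment bounds allow us to pass to the limit, which is Eq. (6). *Q.E.D.*

To prove Eq. (9), note that under Eq. (8) the matrix $-m\nabla^2V_\lambda$ has nonnegative off-diagonal entries and the source $\nabla U_\lambda$ has nonnegative components. A linear equation with these properties preserves nonnegativity of the components. Integrating Eq. (5) upward for $a$ and downward for $b$, we find $a_\lambda\cdot b_\lambda\ge0$ on every trajectory.

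For $g(W)=f(e^{\Delta F-W})$ we have

$$
g''+g'=Y^2f''(Y). \tag{21}
$$

If $f$ is smooth and convex, with $f''$ of compact support in $(0,\infty)$, and if $m_1\ge m_0$, the right side of Eq. (15) is therefore nonpositive. Such functions approximate $(y-c)_+$ uniformly, and the means are equal by Eq. (2). *Q.E.D.*

If in addition some component of $\nabla U_\lambda$ is everywhere positive, then $K>0$. Eq. (6) with $g=W$ then shows that the mean work decreases strictly with $\tau$.

Regularity excludes potentials such as quartic double wells, but it can be removed from Eq. (9). Let $V$ be smooth and cooperative. Suppose that under both schedules the process does not explode and satisfies Eq. (2). Define

$$
V^n_\lambda(x)=V_\lambda\big(\theta_n(x_1),\dots,\theta_n(x_d)\big)+k_n\sum_i\chi(|x_i|-n).
$$

Here $\theta_n$ is smooth and nondecreasing, equals the identity on $[-n,n]$, and is constant on each side beyond $\pm(n+1)$. The function $\chi$ is smooth, zero for arguments $\le0$, positive otherwise, and eventually quadratic. Each $V^n$ is regular and cooperative.

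Choose $k_n$ so large that the integral of $e^{-V_0^n}$ outside the box $[-n,n]^d$ is below $1/n$. The initial distributions then converge in total variation, and the trajectories agree with those of $V$ until they leave the box. Hence the work distributions converge. For each $n$, the average of the bounded concave function $\min(e^{-W},c)$ is at least as large for $m_1$ as for $m_0$, and this survives the limit. Together with Eq. (2), it gives Eq. (9).

The same method applies to spins. Take

$$
H_\lambda(\sigma)=-\sum_{i<j} J_{ij}\sigma_i\sigma_j-\sum_i h_i(\lambda)\sigma_i
$$

on a finite graph, with $J_{ij}\ge0$, smooth nondecreasing fields $h_i$, and heat-bath dynamics with rates $c_\lambda(\sigma,\sigma')$. Eqs. (16), (18) and (19) hold with sums in place of integrals and with $\mathcal L$ the spin-flip generator. By detailed balance, the integral in Eq. (20) becomes

$$
\tfrac12\sum_{\sigma,\sigma'}e^{-H_\lambda(\sigma)}\,c_\lambda(\sigma,\sigma')\,\big[\psi^-(\sigma')-\psi^-(\sigma)\big]\big[\psi^+(\sigma')-\psi^+(\sigma)\big].
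$$

On each of the two independent branches, run the trajectories from $\sigma$ and $\sigma'$ with common update times and random numbers. The product of brackets is then the average of

$$
\int_{W^-(\sigma)}^{W^-(\sigma')}dv\int_{W^+(\sigma)}^{W^+(\sigma')}dw\;e^{v}\,(g''+g')(v+w).
$$

This expression is linear in $g$, so it again extends beyond exponentials. The configurations $\sigma$ and $\sigma'$ differ in one spin, the coupling preserves their order, and $U_\lambda$ is nonincreasing in each spin. Both integrals therefore run in the same direction, and Eq. (21) gives Eq. (9).

I turn to Eq. (13). The exponential moment assumption gives

$$
|F'(\lambda)-q_\lambda(p)|\le C\ln\frac{e}{p(1-p)} .
$$

So $I_\lambda$ is concave, vanishes at $0$ and $1$, and is locally Lipschitz on $(0,1)$, uniformly in $\lambda$. At a small distance $\delta$ from either endpoint it is $O(\delta\ln(1/\delta))$, and the reciprocal of this bound is not integrable. It follows that Eq. (11) has a unique absolutely continuous solution, that this solution stays in $(0,1)$, and that $\Phi_\lambda(0^+)=0$ and $\Phi_\lambda(1^-)=1$.

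For $u'>u$, the $\lambda$-derivative of $\ln[\Phi_\lambda(u')-\Phi_\lambda(u)]$ is the mean of $F'-q_\lambda$ over the interval between the two solutions. Thus $\Phi_\lambda$ is locally Lipschitz in $u$. Letting $u'$ decrease to $u$ identifies its right derivative, and so

$$
\Phi_\lambda(u)=\int_0^u e^{F(\lambda)-F(0)-W^*_\lambda(v)}\,dv . \tag{22}
$$

In particular, $Y^*$ has mean $1$.

Now let $E$ be any event, that is, any set of complete realizations of an admissible process. Suppose its probability $u$ lies in $(0,1)$, and put $\alpha(\lambda)=\overline{Y_\lambda\mathbf 1_E}$. Then $\alpha(0)=u$ and $0<\alpha<1$. By Eq. (1) and Fubini's theorem, for almost every $\lambda$,

$$
\alpha'(\lambda)=\overline{Y_\lambda\,\mathbf 1_E\,\big[F'(\lambda)-U_\lambda(z_\lambda)\big]} .
$$

In the ensemble reweighted by $Y_\lambda$, the event $E$ has probability $\alpha(\lambda)$. By Eq. (10), the force in that ensemble has its equilibrium distribution. Among events of given probability, the right side is largest for one on which the force takes its lowest values. Therefore

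$$
\alpha'\le I_\lambda(\alpha).
$$

Comparison with Eq. (11) gives $\overline{Y\mathbf 1_E}\le\Phi_1(u)$, which is trivially true for $u=0$ or $1$ as well. Choosing $E=\{Y>c\}$ and using Eq. (22),

$$
\overline{(Y-c)_+}\le\Phi_1(u)-cu=\int_0^u\big[Y^*(v)-c\big]dv\le\overline{(Y^*-c)_+}\,.
$$

The means agree, so Eq. (13) follows. *Q.E.D.*

These inequalities make the admissible variables $Y$ uniformly integrable. Hence Eq. (13) also holds for weak limits.

For the converse, consider first the system with microstate $u\in(0,1)$ and Hamiltonian $H^*_\lambda(u)=F(0)+W^*_\lambda(u)$. By Eq. (22), its free energy is $F(\lambda)$ and its equilibrium cumulative distribution is $\Phi_\lambda$. Its force $q_\lambda(\Phi_\lambda(u))$ thus has the prescribed equilibrium distribution. Switching it suddenly gives the work $W_1^*$, so the bound is attained.

Now take any positive $Y\preceq Y^*$. By Strassen's theorem there is a joint distribution of $(y,u)$ in which $y$ is distributed as $Y$, $u$ is uniform, and the average of $Y^*(u)$ at given $y$ equals $y$. Use this distribution as the reference measure for a system with microstate $(y,u)$ and Hamiltonian $H^*_\lambda(u)$. The equilibrium force distributions are unchanged.

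Let $Q_\lambda(y)$ be the average of $e^{-W^*_\lambda(u)}$ at given $y$, so that $Q_0=1$ and $Q_1=e^{-\Delta F}y$. The conditional equilibrium density of $u$, relative to its reference distribution at given $y$, is $p_\lambda=e^{-W^*_\lambda}/Q_\lambda$.

Let $y$ stay fixed. Redraw $u$ from $p_\lambda$ whenever $\lambda=k/n$, and hold it fixed in between. Each redraw obeys detailed balance, so the process is admissible. If $u_k$ is the value held on the $k$-th interval, the process gives $e^{\Delta F-W}=yR_n$, where

$$
R_n=\prod_{k=0}^{n-1}\frac{p_{(k+1)/n}(u_k)}{p_{k/n}(u_k)} .
$$

At given $y$ the $u_k$ are independent, and $R_n$ has mean $1$. In the $L^2$ norm of the conditional reference distribution, $\|\partial_\lambda\sqrt{p_\lambda}\|^2=\tfrac14\mathrm{Var}_\lambda(U|y)$, where the variance is that of the force under $p_\lambda$. By the Cauchy-Schwarz inequality, the conditional mean of $\sqrt{R_n}$ is

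$$
\prod_k\Big(1-\tfrac12\big\|\sqrt{p_{(k+1)/n}}-\sqrt{p_{k/n}}\big\|^2\Big)\;\ge\;1-\frac1{8n}\int_0^1\mathrm{Var}_\lambda(U|y)\,d\lambda . \tag{23}
$$

The integral is finite for almost every $y$. Indeed, the average over $y$ of $\int Q_\lambda\mathrm{Var}_\lambda(U|y)\,d\lambda$ is at most $\int e^{F(0)-F(\lambda)}\langle U_\lambda^2\rangle_\lambda\,d\lambda<\infty$. Also $\inf_\lambda Q_\lambda(y)>0$, because $\sup_\lambda|W^*_\lambda(u)|$ is finite for each $u$.

So the conditional mean of $(\sqrt{R_n}-1)^2$ tends to zero, and $yR_n\to y$ in probability. *Q.E.D.*

It remains to obtain Eq. (14). Let $r_0(u)$ be the quantile function of $r$ under $\pi_0$, and define

$$
\tilde\Phi_\lambda(u)=\int_0^u\exp\Big[F(\lambda)-F(0)-\int_0^\lambda\phi_\mu(r_0(v))\,d\mu\Big]dv .
$$

Since $H_\lambda-H_0$ depends only on $r$, the coordinate $r$ is distributed under $\pi_\lambda$ as $r_0(u)$, with $u$ drawn from the cumulative distribution $\tilde\Phi_\lambda$. The force $\phi_\lambda(r_0(u))$ is nondecreasing in $u$, so it equals $q_\lambda(\tilde\Phi_\lambda(u))$ for almost every $u$. Hence $\tilde\Phi$ solves Eq. (11), and $\tilde\Phi=\Phi$ by uniqueness. Comparing with Eq. (22) gives $W^*_1=\int_0^1\phi_\lambda(r_0(u))\,d\lambda$ almost everywhere. This is the work of the sudden switch. *Q.E.D.*

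Eq. (14) might suggest that, for linear interpolation, Eq. (9) needs no cooperativity. This is false even for one particle, a constant rate and the mean work. The reason is that a slow ramp can give the particle time to fall into a well that later becomes a trap.

Choose smooth functions $v(x)$ and $\phi(x)$ with the following properties.

1. The only critical points of $\phi$ are minima at $x=1$ and $x=3$ and a maximum at $x=2$, with $\phi(1)=0$ and $\phi(3)=1$. All derivatives of $\phi$ are bounded.
2. The function $v$ has a unique global minimum $v(0)=0$, and is quadratic for large $|x|$.
3. We have $v'+\mu\phi'<0$ on $[0,2]$ for all $\mu\in[1,2]$.

To meet these conditions, first fix $\phi$ on $[1,\infty)$. Let $v$ climb a high barrier inside $(0,1)$ and descend steeply across $[1,2]$, while remaining positive. Then make $\phi$ steep enough on $[0,1)$.

Set $V_\lambda=(v+\mu\phi)/\epsilon$ with $\mu=\Lambda\lambda$, and switch at a constant rate in a time $\tau=\epsilon\Lambda/\nu$. This potential is regular. As $\epsilon\to0$, the initial distribution concentrates at $x=0$, and Gronwall's inequality gives

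$$
\epsilon\overline W\to w=\int_0^\Lambda\phi(x)\,d\mu,\qquad
\nu\,\frac{dx}{d\mu}=-v'(x)-\mu\phi'(x),\quad x(0)=0 .
$$

Meanwhile $\epsilon\Delta F\to\min(v+\Lambda\phi)$, which lies in $[0,v(1)]$. The limiting trajectory never enters $x<0$, and it can cross $x=2$ only to the right.

For small $\nu$, condition 3 carries the particle past $x=2$ before $\mu=2$. It then stays where $\phi\ge1$, so $w\ge\Lambda-2$.

For large $\nu$ the outcome is different. On $[1,3/2]$ we have $dx/d\mu\le C/\nu$, and at $x=3/2$ the velocity is negative once $\mu$ exceeds some $\mu_0$ independent of $\nu$. If $\nu>2C\mu_0$, the particle therefore never passes $3/2$. For any $\delta>0$ and all large $\mu$, the velocity on $[0,3/2]\setminus(1-\delta,1+\delta)$ points toward $1$ and is bounded away from zero. Hence $x\to1$ as $\mu\to\infty$, and $w=o(\Lambda)$.

Fix one small and one large value of $\nu$. Taking $\Lambda$ large and then $\epsilon$ small, the slower ramp dissipates more than the faster one by as large a factor as we please. By Eq. (14), the sudden switch still dissipates at least as much as either.

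## CONCLUSIONS

The Jarzynski equality is the linear case of a family of statements about convex functions of $e^{-W}$. For overdamped Langevin evolution, Eq. (6) gives the exact dependence of such averages on the switching time. In cooperative systems this dependence has a definite sign, Eq. (9), which proves the broadening anticipated in Ref. [1] in the sense of the convex order. The last example shows that the expectation fails in general. What holds for every admissible process is Eq. (13), and equilibrium force distributions imply no further constraint.

These results have three limits. Eq. (9) does not order the variance of $W$ itself, since $(\ln y)^2$ is not convex. I have not proved a counterpart of Eq. (9) for underdamped motion. And the converse to Eq. (13) ranges over all systems with the given force statistics, so a particular system with a particular thermostat may reach only some of the allowed distributions.
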